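\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Fp}{\overline{\mathbf{F}}_p}
\newcommand{\Qp}{\overline{\mathbf{Q}}_p}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
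\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}

\begin{document}

\title[Automorphic forms in the $K$-theory of arithmetic $C^*$-algebras]{Automorphic forms and Galois representations in the $K$-theory of arithmetic $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mesland and \c{S}eng\"un asked which automorphic forms account for the Hecke action on the $K$-groups of arithmetic $C^*$-algebras, whether these are the cohomological ones, and whether torsion eigenclasses have Galois representations. We answer these questions for all congruence subgroups of $\GL_n$, with or without torsion, on the summand of the $K$-groups cut out by Kasparov's $\gamma$-element. The Hecke operators obey a Hecke polynomial whose coefficients are twisted by Steinberg representations. Over a CM field containing an imaginary quadratic field, every eigenclass, in characteristic zero or modulo any prime, has a Galois representation matching this polynomial. Over any number field, the automorphic forms which occur are exactly certain isobaric sums of automorphic inductions from cyclotomic extensions. Non-cohomological forms occur precisely when there is non-central torsion. For $\PGL_2$, where the $\gamma$-summand is everything, we find weight one forms and Maass cusp forms of eigenvalue $1/4$ in the $K$-homology of Fuchsian groups, and we prove reciprocity for Bianchi groups.
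\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

An arithmetic group $\Gamma$ with symmetric space $X$ gives rise to the reduced group algebra $C^*_r(\Gamma)$, to the algebra $C_0(X)\rtimes\Gamma$ of the quotient, and to crossed products with the boundaries of $X$. Mesland and \c{S}eng\"un \cite{MS1} showed that Hecke correspondences act on these \emph{arithmetic $C^*$-algebras} through $KK$-theory. For torsion-free Bianchi groups they identified the resulting Hecke modules with integral (co)homology. For general $\Gamma$ they raised two problems \cite[Questions 2 and 3]{MS1}. Do $p$-torsion eigenclasses have mod $p$ Galois representations? Are the $K$-groups accounted for by automorphic forms, and if so, are these the cohomological ones?

For torsion-free groups, the rational $K$-theory of the quotient manifold is its cohomology, compatibly with Hecke operators \cite{MS2}. For groups with torsion, such as $\GL_n(\Z)$ or a full Bianchi group, Mu\~noz, Plazas and Vel\'asquez \cite{MPV} constructed the operators in Bredon homology and computed an example, leaving the link with automorphic forms open.

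We treat both problems for $\GL_n$, allowing torsion in the group and in the coefficients. Galois representations do exist, provided that the Hecke polynomial is corrected. The automorphic forms are \emph{not} just the cohomological ones. The $K$-groups contain representations with singular infinitesimal character, which occur in no cohomology group with algebraic coefficients, and we determine all of them.

There is one restriction. We work with the summand of the $K$-groups cut out by Kasparov's idempotent $\gamma$. This is the whole group for the algebra of the quotient and for the Furstenberg boundary, and for all the algebras when $n\leq2$. For the $K$-theory of $C^*_r(\Gamma)$ it is the image of the Baum--Connes assembly map. We prove nothing about its complement.

\subsection*{Description of results and plan of the paper}
Let $G$ be a connected reductive group over a number field $F$ and $U\subset G(\A_f)$ a compact open subgroup. In Section \ref{sec:prelude} we attach to each $G(F\otimes\R)$-algebra $B$ a $C^*$-algebra $A_U(B)$. It is Morita equivalent to a finite sum of crossed products $B\rtimes_r\Gamma_j$ by the congruence groups of level $U$. Its $K$-groups carry the action of a ring $\cH$ of Hecke operators supported away from a finite set of places $S$.

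For $G=\GL_n$, let $T(\fa)\in\cH$ be the sum over the sublattices of index $\fa$. Let $T^{\St}_{\fp,i}$ be the usual $i$-th Hecke operator at $\fp$, twisted by the Steinberg representation of $\GL_i(\cO_F/\fp)$. The classical Hecke relations fail in $K$-theory (Example \ref{ex:gl2}). In Section \ref{sec:poly} we prove what replaces them.

\begin{thmA}
For $\fp\notin S$ and every $B$, the following holds in $KK_0(A_U(B),A_U(B))[[t]]$:
\[
\Big(\sum_{i=0}^n(-1)^iT^{\St}_{\fp,i}\,t^i\Big)\Big(\sum_{m\geq0}T(\fp^m)\,t^m\Big)=1 .
\]
\end{thmA}

Section \ref{sec:sectors} concerns a general $G$. An element $g\in G(F)$ of finite order determines a \emph{twisted sector} $Y_g$, which is an arithmetic quotient for the centralizer of $g$, and a manifold $M_g$ of deeper level lying over it. The ring $\cH$ acts on their cohomology by restriction of correspondences to the fixed points of $g$. Write $\cK^*=\gamma K^*(A_U(\C))$.

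\begin{thmB}
There is a Hecke equivariant, parity preserving isomorphism
\[
\cK^*\otimes\C\simeq\bigoplus_{[g]}H^*(Y_g,\C),
\]
the sum being over the conjugacy classes of finite order in $G(F)$. For every prime $p$, each composition factor of the Hecke module $\cK^*\otimes\Fp$ is a composition factor of $H^*(M_g,\Fp)$ for some $g$ of order prime to $p$.
\end{thmB}

In Section \ref{sec:galois} we deduce reciprocity. Below, $\partial X$ is the geodesic boundary and $\mathrm{Fl}$ is the Furstenberg boundary.

\begin{thmC}
Let $F$ be a CM field containing an imaginary quadratic field, and $G=\GL_n$ with $n\geq 2$. Assume that $S$ consists of all places above a finite set of rational primes which includes $p$ and the primes ramified in $F$. Let $V$ be the $\gamma$-summand of the $K$-theory or $K$-homology of $A_U(B)$, where $B$ is one of $\C$, $C_0(X)$, $C(\partial X)$, $C(\mathrm{Fl})$. Let $k=\Fp$ or $\Qp$.

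Then $V$ is finitely generated, and every composition factor of $V\otimes k$ is a character $a:\cH\to k$. For each such $a$ there is a continuous semisimple representation $\rho:\mathrm{Gal}(\overline F/F)\to\GL_n(k)$, unramified outside $S$, with
\[
\det\big(1-t\rho(\Frob_\fp)\big)=\sum_{i=0}^n(-1)^ia(T^{\St}_{\fp,i})\,t^i\qquad(\fp\notin S).
\]
The same holds for eigenclasses in $V[p]\otimes\Fp$.
\end{thmC}

By Theorem A, this says that $\sum a(T(\fa))N\fa^{-s}$ is formally the $L$-function of $\rho$ away from $S$. In Section \ref{sec:automorphic} we find all such Dirichlet series over $\C$. We write $\mathrm{AI}$ for automorphic induction and disregard finitely many Euler factors.

\begin{thmD}
Let $F$ be any number field and $G=\GL_n$. The Dirichlet series of the eigenclasses in $\cK^*\otimes\C$, as $U$ varies, are exactly the $L$-functions of the representations
\[
\Pi=\mathrm{AI}_{F(\zeta_1)/F}(\pi_1)\boxplus\dots\boxplus\mathrm{AI}_{F(\zeta_r)/F}(\pi_r).
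\]
Here the $\zeta_i$ are roots of unity, pairwise non-conjugate over $F$, each $\pi_i$ comes from the cohomology of $\GL_{n_i}$ over $F(\zeta_i)$ with trivial coefficients, and $\sum n_i[F(\zeta_i):F]=n$.

Unless $r=1$ and $\zeta_1\in F$, no twist of $\Pi$ occurs in the cohomology of $\GL_n$ over $F$, at any level and with any algebraic coefficients. At a given level, all eigenclasses are cohomological if and only if all torsion elements of the groups $\Gamma_j$ are scalar.
\end{thmD}

Section \ref{sec:rankone} returns to the groups studied in \cite{MS1}.

\begin{thmE}
Let $G=\PGL_2$ over $F$, so that $\cK^*=K^*(A_U(\C))$.
\begin{enumerate}
\item Let $E/F$ be a quadratic extension and $\psi$ a finite order character of $\A_E^\times/E^\times\A_F^\times$ which is trivial at infinity. Then $L(s,\psi)$ is the Dirichlet series of an eigenclass in $\cK^0\otimes\C$ for some $U$.
\item Let $F$ be imaginary quadratic, and $S$ and $k$ as in Theorem C. Every system of eigenvalues of the $T(\fa)$ in $\cK^*\otimes k$ is given by the $L$-function of a two-dimensional Galois representation over $k$, unramified outside $S$.
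\end{enumerate}
\end{thmE}

For $F=\Q$, part (1) produces the weight one theta series of imaginary quadratic fields and Maass's forms of eigenvalue $1/4$ attached to real quadratic fields \cite{Maass}.

The decomposition of equivariant $K$-theory over torsion classes is due to Baum--Connes \cite{BC} and Atiyah--Segal \cite{AS2}, and Adem \cite{Adem} applied such decompositions to arithmetic groups. Restricting Hecke operators to the fixed points of an element of order $p$ goes back to Ash \cite{Ash}, who found representations induced from $\Q(\zeta_p)$ in mod $p$ Farrell cohomology. It is also the Brauer homomorphism of Treumann and Venkatesh \cite{TV}. In those works restriction is multiplicative only modulo $p$. In $K$-theory it is multiplicative in every characteristic and for elements of every order, because the Kasparov product retains the permutation representations that the double coset product replaces by their dimensions. The Galois representations attached to cohomology, which are our arithmetic input, are those of Scholze \cite{Scholze} and Harris--Lan--Taylor--Thorne \cite{HLTT}.

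\subsection*{Questions}
\begin{enumerate}
\item Does the complement of the $\gamma$-summand vanish? For $K$-theory this is the Baum--Connes conjecture, recorded as open for $\mathrm{SL}_3(\Z)$ in \cite{Valette}.
\item Does the mod $p$ part of Theorem B have a converse when the level is allowed to vary?
\item Is there an arithmetic $C^*$-algebra with finitely generated $K$-theory in which an icosahedral Maass form occurs?
\end{enumerate}

\section{Prelude: from $C^*$-algebras to orbifolds}\label{sec:prelude}

\subsection{The algebras}
Put $G_\infty=G(F\otimes\R)$, choose a maximal compact subgroup $K_\infty$, and let $X=G_\infty/K_\infty$. Fix a non-empty finite set $S$ of finite places such that $U=U_S\times U^S$, where $U^S$ is a product of hyperspecial subgroups. We always require that $S$ contain the places dividing the order of a torsion element of $G(F)$. Let $\A^S$ be the ring of finite adeles away from $S$, and put
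\[
\Sigma=G(\A_f)/U,\qquad \Sigma^S=G(\A^S)/U^S .
\]
For a separable $G_\infty$-$C^*$-algebra $B$ define
\[
A_U(B)=C_0(\Sigma,B)\rtimes_rG(F).
\]
The group $G(F)$ has finitely many orbits on $\Sigma$, and their stabilizers $\Gamma_j$ are congruence groups. Thus $A_U(B)$ is Morita equivalent to $\bigoplus_jB\rtimes_r\Gamma_j$.

Choose a torsion-free open normal subgroup $U'_S\subset U_S$. Put $U'=U'_S\times U^S$, $\Sigma'=G(\A_f)/U'$ and $\Delta=U/U'$. Then $G(F)$ acts freely and properly on $X\times\Sigma'$, and the finite group $\Delta$ acts on the manifold
\[
M=G(F)\backslash(X\times\Sigma')
\]
by $\delta\cdot[x,s]=[x,s\delta^{-1}]$. By \cite{BS}, up to a Euclidean factor $M$ is the interior of a compact $\Delta$-manifold with corners. In particular it is $\Delta$-homotopy equivalent to a finite $\Delta$-CW complex. We write $K^*_\Delta(M)$ for the equivariant $K$-theory of this complex.

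\subsection{Hecke kernels}
A \emph{kernel} is a $G(\A^S)$-equivariant family $\cE=(\cE_{s,s'})$ of finite-dimensional Hilbert spaces indexed by $\Sigma^S\times\Sigma^S$. We require that it vanish outside finitely many orbits and that the stabilizers act through finite quotients. Let $\cH$ be the Grothendieck ring of kernels under the product
\[
(\cE*\cE')_{s,s''}=\bigoplus_{s'}\cE_{s,s'}\otimes\cE'_{s',s''}.
\]
Extend a kernel to $\Sigma\times\Sigma$ by declaring it zero unless the $S$-components agree. It then defines a $G(F)$-equivariant Hilbert bimodule over $C_0(\Sigma)$ with compact left action, and $*$ corresponds to the interior tensor product. Tensoring with $B$ and applying descent gives a ring homomorphism
\begin{equation}\label{eq:action}
\cH\to KK_0(A_U(B),A_U(B)).
\end{equation}
Exterior Kasparov products commute, so these classes commute with the morphisms induced by $KK^{G_\infty}(B,B')$. A kernel with fibre $\C$ on a single orbit gives, under Morita equivalence, a sum of bimodules of double cosets $\Gamma_ih\Gamma_j$. These are the Hecke operators of \cite{MS1}.

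Let a ring act on a finitely generated abelian group $V$, and let $k$ be an algebraically closed field. The \emph{constituents} of $V$ over $k$ are the composition factors of $V\otimes k$. We use the following repeatedly.

\begin{lemma}\label{lem:JH}
For a submodule $V'\subset V$, the constituents of $V$ are those of $V'$ together with those of $V/V'$. The same holds for finitely generated modules over a finite unramified extension $\cO$ of $\Z_p$, with $k=\Fp$.
\end{lemma}
\begin{proof}
Only the assertion that constituents of $V'$ are constituents of $V$, in characteristic $p$, needs proof. By the Artin--Rees lemma, $V'\cap p^rV\subset pV'$ for large $r$. So $V'/pV'$ is a subquotient of $V/p^rV$, which is filtered by quotients of $V/pV$.
\end{proof}

\subsection{The $\gamma$-summand}
We recall some results of Kasparov \cite[Sections 4 and 5]{Kasparov}. Let $C_\tau(X)$ be the Clifford algebra of $X$, which is $KK^{G_\infty}$-equivalent to $C_0(T^*X)$. The Dirac and dual Dirac elements exhibit it as a retract of $\C$ in $KK^{G_\infty}$, with idempotent $\gamma$. Restriction identifies $\gamma KK^{G_\infty}(B,B')$ with $KK^{K_\infty}(B,B')$, and $\gamma$ restricts to $1$ on closed almost connected amenable subgroups. Moreover $\gamma=1$ if $G_\infty$ has the Haagerup property \cite{HK}, as it does for $\GL_2$ and $\PGL_2$. Put $\cK^*=\gamma K^*(A_U(\C))$ and $\cK_*=\gamma K_*(A_U(\C))$.

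Given a kernel $\cE$, let $R\subset\Sigma'\times\Sigma'$ consist of the pairs which have equal $S$-components and lie over the support of $\cE$. Then $N=G(F)\backslash(X\times R)$ has two $\Delta$-equivariant finite covering maps $\pi_1,\pi_2:N\to M$. The kernel defines a flat unitary $\Delta$-bundle $W$ on $N$.

\begin{proposition}\label{prop:top}
There is an isomorphism $\cK^*\simeq K^*_\Delta(M)$ under which $\cE$ acts by
\begin{equation}\label{eq:corr}
T(y)=\pi_{1!}(W\otimes\pi_2^*y).
\end{equation}
The groups $\cK^*$ and $\cK_*$ are finitely generated, and over any $k$ their constituents are dual to each other.
\end{proposition}
\begin{proof}
The Dirac element identifies $\cK^*$ and $\cK_*$, Hecke equivariantly, with the $K$-groups of $A_U(C_\tau(X))$. The action on $X\times\Sigma$ is proper, so the full and reduced crossed products agree. Hence
\[
\cK^*\simeq KK^{G(F)}_*(C_0(\Sigma)\otimes C_\tau(X),\C)\simeq RKK^{G(F)}_*(X;C_0(\Sigma),\C).
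\]
The second isomorphism is Poincar\'e duality \cite[Theorem 4.10]{Kasparov}, which is natural in the variable $C_0(\Sigma)$. The last group is the representable equivariant $K$-theory of $X\times\Sigma$. Its cycles are equivariant families $E_{x,s}$ of Hilbert spaces with Fredholm operators. The product with $\cE$ replaces such a family by $\bigoplus_{s'}\cE_{s,s'}\otimes E_{x,s'}$. Pulling back to $X\times\Sigma'$ and dividing by $G(F)$ gives $K^*_\Delta(M)$ and \eqref{eq:corr}.

The algebra $A_U(C_\tau(X))$ is $KK$-equivalent to $C_0(T^*M)\rtimes\Delta$, which is of type I and has finitely generated $K$-theory. By the universal coefficient theorem, the Hecke module $\cK^*$ is an extension of $\mathrm{Hom}(\cK_*,\Z)$ by the Pontryagin dual of the torsion subgroup of $\cK_*$. Now apply Lemma \ref{lem:JH}.
\end{proof}

\subsection{The quotient and the boundaries}
Let $\partial X$ be the geodesic boundary of the factor of non-compact type of $X$. For $G=\GL_n$, let $\mathrm{Fl}$ be the quotient of $G_\infty$ by the upper triangular subgroup.

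\begin{proposition}\label{prop:boundary}
Let $F$ be totally imaginary, $G=\GL_n$ with $n\geq2$, and $B$ one of $C_0(X)$, $C(\partial X)$, $C(\mathrm{Fl})$. As Hecke modules, $\gamma K^*(A_U(B))$ and $\gamma K_*(A_U(B))$ are finite sums of shifted copies of $\cK^*$ and $\cK_*$ respectively. For $B=C_0(X)$ and $B=C(\mathrm{Fl})$, the idempotent $\gamma$ acts as the identity.
\end{proposition}
\begin{proof}
A $KK^{K_\infty}$-equivalence between $G_\infty$-algebras lifts to an equivalence of their $\gamma$-summands in $KK^{G_\infty}$. So it suffices to show that $B$ is $KK^{K_\infty}$-equivalent to a finite sum of suspensions of $\C$.

Here $K_\infty$ is a product of unitary groups. It is connected with torsion-free fundamental group, so each of its real representations is spin$^c$ and has a Thom isomorphism. As a $K_\infty$-space, $X$ is such a representation. This settles $C_0(X)$. The case of $\mathrm{Fl}=K_\infty/T$, with $T$ a maximal torus, is proved in \cite{RS}.

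Finally, $\partial X$ is the unit sphere of a representation $P$ in which $T$ fixes a non-zero vector. The cone of evaluation at the origin, $C_0(P)\to\C$, is equivalent to $C(\partial X)$. This evaluation lies in $KK_0^{K_\infty}(C_0(P),\C)$, which is $R(K_\infty)$ or $0$ and therefore injects into the corresponding group for $T$. There it vanishes, since the origin can be moved to infinity along a fixed ray. Hence $C(\partial X)$ is equivalent to the sum of $\C$ and a suspension of $C_0(P)$.

The last assertion holds because $X$ and $\mathrm{Fl}$ are homogeneous with connected amenable stabilizers.
\end{proof}

\section{The Hecke polynomial in $KK$-theory}\label{sec:poly}

Let $G=\GL_n$, so that $\Sigma^S$ is the set of lattices in $(\A^S)^n$. For an ideal $\fa$ prime to $S$, let $T(\fa)$ be the kernel with fibre $\C$ at $(L,L')$ when $L'\subset L$ has index ideal $\fa$, and zero otherwise. Clearly $T(\fa\fb)=T(\fa)T(\fb)$ for coprime $\fa$ and $\fb$.

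For a vector space $D$ of dimension $i$ over a finite field, let $\St(D)$ be the Steinberg representation of $\GL(D)$, with $\St(0)=\C$. The Solomon--Tits theorem \cite{Solomon} gives
\begin{equation}\label{eq:ST}
(-1)^i[\St(D)]=\sum_{j\geq0}(-1)^j\,\big[\C\{D=D_0\supsetneq D_1\supsetneq\dots\supsetneq D_j=0\}\big],
\end{equation}
where $\C\{\cdot\}$ is the permutation representation on the set of chains indicated. Let $T^{\St}_{\fp,i}$ be the kernel with fibre $\St(L/L')$ when $\fp L\subset L'\subset L$ and $\dim L/L'=i$, and zero otherwise.

\begin{proof}[Proof of Theorem A]
By \eqref{eq:action} it suffices to work in $\cH$. Additively, $\cH$ is the sum over orbits of pairs of the representation rings of their stabilizers, so we may argue fibrewise. The constant term is $1$. For $m>0$, the coefficient of $t^m$ is supported on pairs $L''\subset L$ of index $\fp^m$. Put $L_*=\fp L+L''$. The fibre at such a pair is
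\[
\sum_{L_*\subset L'\subset L}(-1)^{\dim L/L'}[\St(L/L')]
=\sum_{j\geq0}(-1)^j\big[\C\{L=L_0\supsetneq\dots\supsetneq L_j\supset L_*\}\big],
\]
by \eqref{eq:ST}. By Nakayama's lemma $L_*\neq L$. Delete the last term of a chain if it equals $L_*$, and append $L_*$ otherwise. This is an involution which commutes with the stabilizer and changes the parity of $j$. So the sum vanishes.
\end{proof}

Since $\dim\St(L/L')=N\fp^{i(i-1)/2}$, taking dimensions recovers Tamagawa's identity in the classical Hecke algebra \cite[Theorem 3.21]{Shimura}:
\begin{equation}\label{eq:Tamagawa}
\sum_{m\geq0}T(\fp^m)t^m=\Big(\sum_{i=0}^n(-1)^iN\fp^{i(i-1)/2}\,T_{\fp,i}\,t^i\Big)^{-1}.
\end{equation}

\section{Twisted sectors and Hecke operators}\label{sec:sectors}

In this section $G$ is arbitrary. We fix a homomorphism from the ring of cyclotomic integers to each coefficient field $k$.

\subsection{The sectors}
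Let $g\in G(F)$ have finite order, and let $G_g$ be its centralizer. Write $X^g$ and $\Sigma^g$ for the fixed sets, and $\Sigma'_g$ for the preimage of $\Sigma^g$ in $\Sigma'$. Put
\[
M_g=G_g(F)\backslash(X^g\times\Sigma'_g),\qquad Y_g=M_g/\Delta=G_g(F)\backslash(X^g\times\Sigma^g).
\]
A kernel $\cE$ determines the function
\[
e_g(s,s')=\tr(g\mid\cE_{s,s'}),\qquad s,s'\in(\Sigma^S)^g .
\]
It is invariant under $G_g(\A^S)$, so it acts as a classical Hecke operator on $H^*(M_g,k)$ and on $H^*(Y_g,\C)$. In the trace of $g$ on $(\cE*\cE')_{s,s''}$, the summands indexed by points not fixed by $g$ contribute zero. Hence $\cE\mapsto e_g$ is multiplicative, and these cohomology groups are $\cH$-modules.

\begin{lemma}\label{lem:inertia}
We have $\bigsqcup_{\delta\in\Delta}M^\delta=\bigsqcup_{[g]}M_g$, and $M_g$ is matched with elements $\delta$ of the same order as $g$. Under this identification, $e_g$ acts on cohomology by
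\begin{equation}\label{eq:fixed}
y\mapsto\pi_{1!}\big(\tr(\delta\mid W)\cdot\pi_2^*y\big),
\end{equation}
where $\pi_1,\pi_2$ are restricted to $N^\delta$.
\end{lemma}
\begin{proof}
The point $[x,s]$ is fixed by $\delta$ if and only if $g(x,s)=(x,s\delta)$ for some $g\in G(F)$. Both $G(F)$ and $\Delta$ act freely on $X\times\Sigma'$. So, given $(x,s)$, the elements $g$ and $\delta$ determine each other and have the same order. Changing the representative $(x,s)$ conjugates $g$. This gives the first assertion.

The group $\Delta$ moves only the $S$-components. Thus the points of $N^\delta$ over $[x,s]$ correspond to the $g$-fixed points $s'\in\Sigma^S$ with $\cE_{s,s'}\neq0$. On the fibre of $W$ at such a point, $\delta$ acts as $g$ acts on $\cE_{s,s'}$.
\end{proof}

\subsection{Localization}
From now on we replace $M$ by an equivalent finite $\Delta$-complex. Then $\pi_1$ remains a finite covering, and $\pi_2$ becomes an equivariant map. We regard all groups as modules over the free ring on the operators \eqref{eq:corr}, so that no relations have to be checked along the way.

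Let $C\subset\Delta$ be cyclic, let $P\subset\Delta$ be a subgroup of order prime to $|C|$ which commutes with $C$, and put $H=C\times P$. Let $\Lambda$ be a torsion-free domain containing $|C|^{-1}$ and the $|C|$-th roots of unity. For $\delta\in C$, an $H$-bundle $E$ splits over $M^\delta$ into eigenbundles $E_\xi$ of $\delta$. The rule $E\mapsto\sum_\xi\xi[E_\xi]$ defines a multiplicative map
\[
\lambda_\delta:K^*_H(M)\otimes\Lambda\to K^*_P(M^\delta)\otimes\Lambda .
\]
Let $T$ act on the target by
\begin{equation}\label{eq:Tdelta}
T^\delta(y)=\sum_\xi\xi\,\pi_{1!}(W_\xi\otimes\pi_2^*y),
\end{equation}
using the correspondence $N^\delta$. The next lemma is Segal's localization theorem \cite{Segal}, with the transfers taken into account.

\begin{lemma}\label{lem:local}
The map $\bigoplus_{\delta\in C}\lambda_\delta$ is injective, and $\lambda_\delta T=T^\delta\lambda_\delta$.
\end{lemma}
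\begin{proof}
Let $\epsilon_\delta\in R(C)\otimes\Lambda$ be the idempotent whose character is the indicator function of $\delta$. Then $\lambda_\delta(y)=\lambda_\delta(\epsilon_\delta y)$. Every subgroup of $H$ has the form $C'\times P'$, and $\epsilon_\delta$ annihilates $R(C'\times P')\otimes\Lambda$ unless $\delta\in C'$. By induction over cells, $\epsilon_\delta$ annihilates $K^*_H(Z,Z')\otimes\Lambda$ whenever $Z\setminus Z'$ has no $\delta$-fixed point.

It follows that restriction to $M^\delta$ is injective on the image of $\epsilon_\delta$. So is further restriction to $\langle\delta\rangle\times P$, since following it by induction multiplies this image by the unit $[C:\langle\delta\rangle]$. Finally,
\[
K^*_{\langle\delta\rangle\times P}(M^\delta)=R(\langle\delta\rangle)\otimes K^*_P(M^\delta),
\]
and evaluation at $\delta$ is injective on the image of $\epsilon_\delta$. As $\sum\epsilon_\delta=1$, the first claim follows.

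The map $\lambda_\delta$ commutes with pull-backs and products, so it remains to treat $\pi_{1!}$. Since $\pi_1$ is a covering, $\pi_1^{-1}(M^\delta)$ is the disjoint union of $N^\delta$ and an open and closed $H$-invariant subset $N'$ without $\delta$-fixed points. The transfer is $R(C)$-linear, and $\epsilon_\delta y$ vanishes on $N'$. Hence only $N^\delta$ contributes to $\lambda_\delta(\pi_{1!}y)$. Over $N^\delta$, the direct image commutes with taking eigenbundles.
\end{proof}

\subsection{Proof of Theorem B}
\emph{Characteristic zero.} By \cite{AS2,BC}, the maps $\mathrm{ch}\circ\lambda_\delta$, taken with $C=\langle\delta\rangle$ and $P=1$, give an isomorphism
\[
K^*_\Delta(M)\otimes\C\simeq H^*\Big(\bigsqcup_{\delta}M^\delta,\C\Big)^\Delta .
\]
By Lemma \ref{lem:inertia} the target is $\bigoplus_{[g]}H^*(Y_g,\C)$. The Chern character commutes with transfers along finite coverings \cite[Section 2]{MS2}. Also $\mathrm{ch}(W_\xi)=\mathrm{rank}\,W_\xi$, because $W_\xi$ is flat. So $\mathrm{ch}$ carries \eqref{eq:Tdelta} to \eqref{eq:fixed}, and Lemma \ref{lem:local} shows that the isomorphism is Hecke equivariant.

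\smallskip
\emph{Characteristic $p$.} Let $\cO=\Z_p[\mu_m]$, where $m$ is the prime-to-$p$ part of $|\Delta|$. We follow a constituent of $K^*_\Delta(M)\otimes\cO$ over $\Fp$ through four steps, using Lemma \ref{lem:JH} throughout.

\emph{Step 1.} By Brauer's theorem \cite[Section 10.2]{Serre}, there is an identity $d\cdot1=\sum_H\Ind_H^\Delta\chi_H$ in $R(\Delta)$ with $d$ prime to $p$. Here $H$ runs over subgroups $C\times P$ with $C$ cyclic of order prime to $p$ and $P$ a $p$-group. Thus $dy=\sum_H\Ind_H^\Delta(\chi_H\cdot y|_H)$ for all $y$, and the Hecke equivariant restriction map
\[
K^*_\Delta(M)\otimes\cO\to\bigoplus_HK^*_H(M)\otimes\cO
\]
is injective. So our constituent occurs in some $K^*_H(M)\otimes\cO$.

\emph{Step 2.} By Lemma \ref{lem:local} it occurs in $K^*_P(Z)\otimes\cO$, where $Z=M^\delta$ and $\delta$ has order prime to $p$. The operators now act by \eqref{eq:Tdelta}.

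\emph{Step 3.} We remove $P$. Let $I\subset R(P)$ be the augmentation ideal. For $\chi\in I$ we have $\chi^{|P|}\equiv\psi^{|P|}\chi=0$ modulo $p$, where $\psi^{|P|}$ is the Adams operation. Hence $I^j\subset pR(P)$ for some $j$. Let $E_r$ be the $r$-fold join of $P$, a finite free $P$-complex. By the completion theorem in its pro-form \cite[Theorem 2.1]{AS1}, for large $r$ the kernel of
\[
K^*_P(Z)\to K^*_P(Z\times E_r)
\]
lies in $I^jK^*_P(Z)\subset pK^*_P(Z)$. So the constituent occurs in $K^*_P(Z\times E_r)\otimes\cO$, where the correspondences act on the first factor. They therefore act on the long exact sequences of the filtration by the skeleta of $E_r$. The relative groups of this filtration are sums of shifted copies of $K^*(Z)\otimes\cO$, with the action \eqref{eq:Tdelta}. So the constituent occurs in $K^*(Z)\otimes\cO$.

\emph{Step 4.} Give $N^\delta$ the cell structure lifted from $Z$ along $\pi_1$, and deform $\pi_2$ to a cellular map. Then each of $\pi_2^*$, $W_\xi\otimes(\cdot)$ and $\pi_{1!}$ induces a morphism of Atiyah--Hirzebruch spectral sequences. On the second page these are the pull-back, multiplication by the rank of $W_\xi$, and the cohomological transfer. Since $\sum_\xi\xi\,\mathrm{rank}\,W_\xi=\tr(\delta\mid W)$, the operator $T^\delta$ acts there by \eqref{eq:fixed}. So the constituent occurs in $H^*(Z,\cO)$.

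Now $H^*(Z,\cO)\otimes_\cO\Fp$ embeds in $H^*(Z,\Fp)$, and Lemma \ref{lem:inertia} completes the proof.\qed

\section{Galois representations for $\GL_n$}\label{sec:galois}

\subsection{The sectors of $\GL_n$}
Let $g\in\GL_n(F)$ have finite order. Then $F[g]=E_1\times\dots\times E_r$, where $E_i=F(\zeta_i)$ and the $\zeta_i$ represent the $F$-conjugacy classes of eigenvalues of $g$. Accordingly
\[
F^n=\bigoplus_iE_i^{n_i},\qquad G_g=\prod_i\mathrm{Res}_{E_i/F}\GL_{n_i}.
\]
For a character $a$ of $\cH$ we abbreviate $a(T(\fa))$ to $a(\fa)$. We do the same for characters of the classical Hecke algebras over the fields $E_i$.

\begin{proposition}\label{prop:sector}
Every composition factor of $H^*(M_g,k)$ is a character $a$ of $\cH$. For each $i$ there is a system of eigenvalues $b_i$, occurring in the cohomology over $k$ of an arithmetic manifold for $\GL_{n_i}$ over $E_i$ of neat level which is maximal outside $S$, such that
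\begin{equation}\label{eq:product}
\sum_{m\geq0}a(\fp^m)t^m=\prod_i\prod_{\fP\mid\fp}\ \sum_{m\geq0}b_i(\fP^m)\,t^{mf(\fP/\fp)}\qquad(\fp\notin S).
\end{equation}
Here $\fP$ runs over the primes of $E_i$ above $\fp$, and $f(\fP/\fp)$ is the residue degree.
\end{proposition}
\begin{proof}
The space $X$ parametrizes inner products on $F^n\otimes\R$ at the archimedean places. The $g$-invariant ones are the orthogonal sums of inner products on the spaces $E_i^{n_i}\otimes\R$, hermitian at the complex places of $E_i$. So $X^g$ is the symmetric space of $G_g$.

Let $\fp\notin S$. The order $l$ of $g$ is prime to $\fp$, so $\cO_{F,\fp}[x]/(x^l-1)$ is \'etale. Hence $\cO_{F,\fp}[g]$ is the maximal order of $F_\fp[g]$, and the $g$-stable lattices are the sums $\bigoplus L_i$ of lattices over the fields $E_i$. They form a single $G_g(\A^S)$-orbit, whose stabilizer is a product of standard maximal compact subgroups. Thus $M_g$ is a disjoint union of arithmetic manifolds for $G_g$ with level maximal outside $S$. The union is finite by Lemma \ref{lem:inertia}. The ring $\cH$ acts on its cohomology through the spherical Hecke algebra of $G_g$, which is commutative.

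For $g$-stable lattices $L'\subset L$ we have $[L:L']=\prod_iN_{E_i/F}[L_i:L'_i]$. Therefore $T(\fa)$ acts as
\begin{equation}\label{eq:restrict}
\sum_{\prod_iN_{E_i/F}\fb_i=\fa}T(\fb_1)\otimes\dots\otimes T(\fb_r).
\end{equation}
Each of our manifolds has a finite Galois cover, obtained by shrinking the level at $S$, which is a product of neat manifolds for the factors of $G_g$. The Hochschild--Serre spectral sequence of this cover is equivariant for the Hecke operators outside $S$. So any character which occurs downstairs occurs in the cohomology of the product. By the K\"unneth formula it has the form $b_1\otimes\dots\otimes b_r$, and \eqref{eq:product} follows from \eqref{eq:restrict}.
\end{proof}

\subsection{Reciprocity}
We use the following theorem, in which $\Frob$ denotes geometric Frobenius. For $k=\Fp$ it is due to Scholze \cite[Corollary 5.4.3]{Scholze}, in the normalization of \cite[Theorem 2.3.5]{ACC}. For $k=\Qp$ it follows from \cite{HLTT} and Franke's theorem \cite{Franke}.

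\begin{theorem}\label{thm:scholze}
Let $E$ be a CM field containing an imaginary quadratic field. Let $S$ be the set of places above a finite set of rational primes which includes $p$ and the primes ramified in $E$. Let $b$ be a system of eigenvalues in the cohomology over $k$ of an arithmetic manifold for $\GL_d$ over $E$, of neat level which is maximal outside $S$. Then there is a continuous semisimple representation $\rho_b:\mathrm{Gal}(\overline E/E)\to\GL_d(k)$, unramified outside $S$, with
\[
\det(1-t\rho_b(\Frob_\fP))=\sum_{i=0}^d(-1)^iN\fP^{i(i-1)/2}\,b(T_{\fP,i})\,t^i\qquad(\fP\notin S).
\]
\end{theorem}

\begin{proof}[Proof of Theorem C]
By Propositions \ref{prop:top} and \ref{prop:boundary}, $V$ is finitely generated and it suffices to treat $V=\cK^*$. By Lemma \ref{lem:JH}, the constituents of $V[p]$ are among those of $V$. Identify $\Qp$ with $\C$ in the case $k=\Qp$. By Theorem B, each constituent occurs in some $H^*(M_g,k)$. So it is a character $a$ as in Proposition \ref{prop:sector}.

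Each $E_i=F(\zeta_i)$ is a CM field containing an imaginary quadratic field. It is unramified over $\Q$ outside $S$, by our hypotheses on $S$. Thus Theorem \ref{thm:scholze} applies to $b_i$. Let $\rho$ be the semisimplification of
\[
\bigoplus_i\Ind_{E_i}^F\rho_{b_i}.
\]
It has dimension $\sum n_i[E_i:F]=n$ and is unramified outside $S$. By \eqref{eq:product} and \eqref{eq:Tamagawa},
\[
\sum_{m\geq0}a(\fp^m)t^m=\prod_i\prod_{\fP\mid\fp}\det\big(1-t^{f(\fP/\fp)}\rho_{b_i}(\Frob_\fP)\big)^{-1}=\det(1-t\rho(\Frob_\fp))^{-1}.
\]
Theorem A, which was proved in $\cH$, identifies the inverse of the left side with $\sum(-1)^ia(T^{\St}_{\fp,i})t^i$.
\end{proof}

For $B=\C$, the same proof applies to any number field $F$ whose cyclotomic extensions satisfy the conclusion of Theorem \ref{thm:scholze}.

\section{$K$-theoretic automorphic forms}\label{sec:automorphic}

Let $b$ be a system of eigenvalues in the complex cohomology of an arithmetic manifold for $\GL_d$ over a number field $E$. By \cite{Franke} it belongs to an automorphic representation with the infinitesimal character of the trivial representation. Twist this by $|\det|^{(1-d)/2}$ and pass to the isobaric representation $\pi$ with the same cuspidal support. Then
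\[
L(s,\pi)=\sum_\fb b(\fb)N\fb^{-s}
\]
up to finitely many Euler factors, and at each embedding $E\to\C$ the infinitesimal character of $\pi$ is $\{0,-1,\dots,1-d\}$. This is what we mean by saying that $\pi$ \emph{comes from cohomology with trivial coefficients}.

Automorphic induction along an abelian extension exists, by a succession of cyclic steps \cite[Chapter 3]{AC}, \cite{Henniart}. It preserves $L$-functions. Its infinitesimal character at an embedding of the base field is the union of those at the embeddings above it.

\begin{proof}[Proof of Theorem D]
By Theorem B and Proposition \ref{prop:sector}, the Dirichlet series of an eigenclass is $\prod_iL(s,\pi_i)=L(s,\Pi)$, with $\Pi$ of the stated form.

Conversely, let $\zeta_i$ and $\pi_i$ be given, with $\pi_i$ coming from a system $b_i$ of level $V_i$. Let $g$ act on $F^n=\bigoplus F(\zeta_i)^{n_i}$ as $\bigoplus\zeta_i$. Take $S$ so large that $g\in U^S=\GL_n(\widehat\cO_F^S)$ and $U^S\cap G_g(\A^S)=\prod V_i^S$. Choose a torsion-free compact open subgroup $U'_S$, normalized by $g$, with $U'\cap G_g(\A_f)\subset\prod V_i$. Put $U_S=\langle g\rangle U'_S$.

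The base point of $\Sigma$ is fixed by $g$. Its $G_g(\A_f)$-orbit gives a Hecke stable, open and closed part of $Y_g$. This part is the quotient of
\[
Y'=G_g(F)\backslash\big(X^g\times G_g(\A_f)/(U'\cap G_g(\A_f))\big)
\]
by right translation by the $S$-component of $g$. Since $g\in U^S$, this translation equals translation by $g$ at all finite places. That is the identity of $Y'$, because $g$ is central in $G_g(F)$ and fixes $X^g$ pointwise. So $Y'$ itself is a part of $Y_g$. Its cohomology contains $b_1\otimes\dots\otimes b_r$ by pull-back. By \eqref{eq:restrict} and Theorem B, $L(s,\Pi)$ occurs in $\cK^*\otimes\C$.

At any embedding of $F$, the infinitesimal character of $\Pi$ contains $0$ with multiplicity $\sum_i[F(\zeta_i):F]$. So it is singular unless $r=1$ and $\zeta_1\in F$, that is, unless $g$ is scalar. On the other hand, by \cite{Franke} a system of eigenvalues in cohomology with algebraic coefficients belongs to an automorphic representation with regular infinitesimal character. By \cite{JS}, the system determines the cuspidal support and hence the infinitesimal character. Twisting does not affect regularity. So no twist of $\Pi$ is cohomological when $g$ is not scalar.

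Finally, $Y_g$ is non-empty exactly when $g$ is conjugate into some $\Gamma_j$, and then $H^0(Y_g,\C)\neq0$. If $g$ is scalar and $Y_g$ is non-empty, then $Y_g=Y_1$, with the same action of the $T(\fa)$. This proves the last assertion.
\end{proof}

\begin{example}\label{ex:gl2}
Let $F=\Q$, $U=\GL_2(\widehat\Z)$ and $S=\{2,3\}$, so that $A_U(\C)$ is Morita equivalent to $C^*_r(\GL_2(\Z))$. The group $\GL_2(\Z)$ has seven conjugacy classes of finite order, and their centralizers are rationally acyclic. Thus $K^0(C^*_r(\GL_2(\Z)))$ has rank seven. By \eqref{eq:restrict} its Dirichlet series are as follows.
\[
\begin{array}{c|c|c|c|c}
g&\pm1&\text{reflections}&\text{order }3,\ 6&\text{order }4\\\hline
\text{series}&\zeta(s)\zeta(s-1)&\zeta(s)^2&\zeta_{\Q(\sqrt{-3})}(s)&\zeta_{\Q(i)}(s)\\
\text{multiplicity}&2&2&2&1
\end{array}
\]
The classical relation $T(\ell)^2=T(\ell^2)+\ell$ fails on five of the seven eigenlines. On these, $T(\ell)^2-T(\ell^2)=\pm1$ is the value of the Steinberg character at $g$, as Theorem A requires.
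\end{example}

\begin{example}
Let $\pi$ come from a weight two Bianchi newform over $\Q(i)$ which is not Galois invariant. Then $\mathrm{AI}_{\Q(i)/\Q}(\pi)$ is a cuspidal representation of $\GL_4$ over $\Q$ with infinitesimal character $\{0,0,-1,-1\}$. It is not cohomological, but it occurs in the $K$-homology of the reduced $C^*$-algebra at some congruence level. If $\pi$ belongs to an elliptic curve, the Dirichlet series is the $L$-function of its Weil restriction, an abelian surface over $\Q$.
\end{example}

\section{The case of Fuchsian and Bianchi groups}\label{sec:rankone}

Let $G=\PGL_2$. Now $\Sigma^S$ is the set of homothety classes of lattices. The kernel $T(\fa)$ has fibre $\C$ at the pairs $([L],[L'])$ for which $L'\subset L$ has index $\fa$.

Let $g\neq1$ have finite order and lift it to $\tilde g\in\GL_2(F)$. Then $E=F[\tilde g]$ is a quadratic \'etale algebra, and the torus $\mathbf{T}=\mathrm{Res}_{E/F}\mathbf{G}_m/\mathbf{G}_m$ has index at most two in $G_g$.

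\begin{lemma}\label{lem:torus}
Suppose that $(\Sigma^S)^g$ is non-empty. Then $E/F$ is unramified outside $S$, and the fixed classes are represented by $\cO_E$-lattices. On functions on $(\Sigma^S)^g$, the operator $T(\fa)$ acts as $\sum_{N\fb=\fa}[\fb]$, where $[\fb]$ is translation by the ideal $\fb$ of $E$.
\end{lemma}
\begin{proof}
Work at $\fp\notin S$ and let $[L]$ be fixed. Rescale $\tilde g$ so that $\tilde gL=L$. The order of $g$ is prime to $\fp$, so the reduction of $\tilde g$ is semisimple and not scalar. Hence $\cO_{F,\fp}[\tilde g]$ is \'etale and is the maximal order of $E_\fp$, and $L$ is free of rank one over it. If $L'\subset L$ has a fixed class, then $\tilde gL'=L'$ by comparison of indices. So $L'=\fb L$ for an ideal $\fb$, and the index is $N\fb$.
\end{proof}

\begin{proof}[Proof of Theorem E]
(1) Write $E=F(\alpha)$ with $\alpha^2\in F$, and identify $E$ with $F^2$. Let $g,w\in\PGL_2(F)$ be the classes of multiplication by $\alpha$ and of Galois conjugation. They generate a group of order four. We have $G_g(F)=\mathbf{T}(F)\langle w\rangle$, and $w$ acts on $\mathbf{T}$ by inversion.

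Take $S$ so large that $\alpha$ is a unit, and $E$ and $\psi$ are unramified, outside $S$. Let $U^S$ be the stabilizer of the class of $\cO_E$. Put $U_S=\langle g,w\rangle U'_S$, where $U'_S$ is normalized by $g$ and $w$. We take $U'_S$ so small that $\psi$ is trivial on $U'_S\cap\mathbf{T}(F_S)$ and
\[
U_S\cap\mathbf{T}(F_S)=\langle g\rangle\,(U'_S\cap\mathbf{T}(F_S)).
\]
The character $\psi$ is trivial on the global element $g$ and on all its components outside $S$, hence also on its $S$-component. So $\psi$ is trivial on $U\cap\mathbf{T}(\A_f)$.

Let $o\in\Sigma$ be the base point, which is fixed by $g$ and $w$. Define a function $f$ on $\Sigma^g$ by
\[
f(u\cdot o)=\psi(u)+\psi(u)^{-1}\qquad(u\in\mathbf{T}(\A_f)),
\]
and by $f=0$ off this orbit. It is invariant under $\mathbf{T}(F)$ and $w$, so it is a non-zero class in $H^0(Y_g,\C)$. Since $\psi(\bar\fb)=\psi(\fb)^{-1}$, Lemma \ref{lem:torus} gives
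\[
T(\fa)f=\Big(\sum_{N\fb=\fa}\psi(\fb)\Big)f .
\]
Now apply Theorem B.

(2) By Theorem B the system occurs in some $H^*(M_g,k)$. Suppose first that $g=1$. As $F$ is imaginary quadratic, after shrinking the level at $S$ the manifold $M$ is the quotient of a neat manifold for $\GL_2$ by a free action of the product of $\R$ and a finite abelian group. This action commutes with the $T(\fa)$. By the Hochschild--Serre spectral sequence the system occurs for $\GL_2$, and Theorem \ref{thm:scholze} and \eqref{eq:Tamagawa} apply.

If $g\neq1$, the same spectral sequence shows that the system occurs in the cohomology of $\mathbf{T}(F)\backslash(X^g\times\Sigma'_g)$, a Galois cover of $M_g$ of degree at most two. The abelian group $\mathbf{T}(\A)$ acts on this cover. The subgroup $\mathbf{T}(F)$, the connected group $\mathbf{T}(F\otimes\R)$, and an open subgroup of $\mathbf{T}(\A_f)$ which is maximal outside $S$ all act trivially on its cohomology. By Lemma \ref{lem:torus} the system is therefore $\fa\mapsto\sum_{N\fb=\fa}\psi(\fb)$, for a finite order character $\psi:\A_E^\times/E^\times\to k^\times$ unramified outside $S$. By class field theory this system is given by the $L$-function of $\Ind_E^F\psi$.
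\end{proof}

\begin{example}
Non-cohomological cusp forms can occur already at full level. Let $F=\Q(\sqrt{-229})$, $G=\GL_2$ and $U=\GL_2(\widehat\cO_F)$. Let $g$ have order four, so that $E=F(i)$. The lattice $\cO_E$ is fixed by $g$, so every class group character of $E$ occurs in $H^0(Y_g,\C)$. The field $E$ contains $\Q(\sqrt{229})$, which has class number three. Its cubic character defines an even Artin representation of $\Q$ with image $S_3$, belonging to a Maass cusp form of level $229$ and eigenvalue $1/4$. The restriction of this representation to $F$ is irreducible, and is induced from a class group character of $E$. Hence the base change of the Maass form occurs in the $K$-homology of the full level algebra $A_U(\C)$, and by Proposition \ref{prop:boundary} in that of the boundary algebra $A_U(C(\mathbf{P}^1(\C)))$.
\end{example}

\end{document}
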